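\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On the complete description of Brownian motors in periodic tubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find all the transport laws that can be obtained, up to locally uniform approximation, from Brownian motion with a constant drift $V$ in a periodic tube. A function $\Lambda(V,k)$ is a limit of principal Bloch eigenvalues of tubes if and only if it vanishes at $k=0$ and $\Lambda+V^2/4$ is a continuous convex function of $(k+V/2)^2$ and $V$, non-decreasing in the first variable. The possible pairs formed by the effective drift and the effective diffusivity are described by a differential inequality. In particular, every continuous mobility with values in $[0,1]$ can be approximated. These results hold in each dimension $d\geq2$. For $d\geq 3$ we also find the largest velocity of a motor driven by a slowly alternating field of an arbitrary form.
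\end{abstract}

\section{Introduction}

A Brownian motor turns a force with zero time average into directed motion of diffusing particles; see \cite{rei} for a survey of the physical literature. The simplest device of this kind is a periodic tube $\Omega\subset\mathbb{R}^d$ with reflecting walls, placed in a field of strength $V$ parallel to its axis. A particle in the tube is governed by the operator
\[
Lu=\Delta u+V\frac{\partial u}{\partial x_1}
\]
with the Neumann boundary condition.

Koralov, Molchanov and Vainberg \cite{kmv} proved that on large scales this motion is a one-dimensional diffusion. They identified its drift $V_{\rm eff}(V)$ and diffusivity $\sigma^2(V)$ with the first two Taylor coefficients in $k$ of the principal Bloch eigenvalue $\Lambda(V,k)$, and they established the Einstein relation $V_{\rm eff}'(0)=\sigma^2(0)$. The tube works as a motor if $V_{\rm eff}(V)+V_{\rm eff}(-V)\neq0$.

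These results give the characteristics of a given tube. To understand what a motor can and cannot do, one has to answer the inverse questions.

1. Which functions $\Lambda(V,k)$ can be produced by a choice of the tube? Since $\Lambda$ determines the large deviations of the displacement, this is a request for the full list of laws that are common to all tubes.

2. Which pairs of functions $V_{\rm eff}(V),\sigma^2(V)$ can be produced? In particular, what is left of the Einstein relation when $V$ is not small?

3. How fast can a given alternating field move the particle?

We answer the first two questions in every dimension $d\geq2$ by finding the closures of the corresponding sets of functions. All the restrictions on $\Lambda$ come from one convexity property. The only restriction on the drift alone is $0\leq V_{\rm eff}/V\leq1$. Thus the shape of the walls suffices to make an almost perfect diode, or a motor that reverses its direction near any prescribed amplitudes of the field. We answer the third question for $d\geq3$ in the limit of a long time period. For a field with zero average, the answer is one half of its root mean square. In general this is more than a perfect diode gives.

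Several necessary conditions were known. The identity $\Lambda(V,k)=\Lambda(V,-V-k)$ is the Gallavotti--Cohen symmetry \cite{ls}. The inequality $\sigma^2\geq V_{\rm eff}/V$ is the thermodynamic uncertainty relation \cite{bs,ghpe}, and $\sigma^2\geq(V_{\rm eff}')^2$ is the fluctuation-response inequality \cite{ds2}. Dechant \cite[(50)]{de} found a common strengthening of the last two, which is equivalent to (\ref{ineq}) below. The convexity is read off from a version of Nadin's variational formula \cite{nad}, which goes back to Holland \cite{hol}. Our main contribution is the converse: there are no other restrictions, either at one value of $V$ or between different values.

Earlier work in the converse direction, as far as we know, consists of examples of particular effects, such as negative differential mobility \cite{cm} and multiple current reversals \cite{kl}. Rigorous formulas for the velocity in one-dimensional models and in narrow channels can be found in \cite{kuv,fh}. Our theorems are of the same type as the closure theorems of the theory of composites (see, for example, \cite{cs}). Here, however, only the domain can be chosen, and one domain has to serve for all values of the field at once.

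The construction rests on a tube that measures the field. It consists of many straight lanes, separated by rows of inclined plates. The field pushes the particle along the plates from one lane to the next. We choose the widths so that the particle stays near a lane whose number is proportional to $V$. The geometry near that lane can then be adapted to this particular value of $V$.

The paper is organized as follows. Section 2 contains the two classification results, Theorems \ref{t1} and \ref{t2}, and derives them from a statement on one-dimensional models, Lemma \ref{real}. That lemma is proved in Section 3, where the tubes are built. Alternating fields are treated in Section 4 (Theorem \ref{t3}).

\section{The model and the main results.}

By a tube we mean a connected open set $\Omega\subset\mathbb{R}^d$ with a smooth boundary that is periodic in $x_1$ and bounded in $x'=(x_2,\dots,x_d)$. Let $Q$ be its cell of periodicity with the ends glued together. We write $\partial_1=\partial/\partial x_1$, and $e_1$ is the first coordinate vector. Consider the problem
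\begin{equation}\label{ev}
\Delta u+V\partial_1u=\lambda u,~~x\in\Omega;\qquad \frac{\partial u}{\partial n}\Big|_{\partial\Omega}=0;\qquad e^{-kx_1}u~\text{ is periodic}.
\end{equation}
For real $V$ and $k$, the Krein--Rutman theorem shows that exactly one eigenvalue $\Lambda(V,k)$ has a positive eigenfunction. It is real and algebraically simple, and the other eigenvalues have smaller real parts. Hence $\Lambda$ is real analytic on $\mathbb{R}^2$, $\Lambda(V,0)=0$, and $\Lambda$ does not change when the period is replaced by its multiple.

If $X_t^1$ is the first coordinate of the particle, then $\Lambda(V,k)=\lim_{t\to\infty}t^{-1}\ln\mathbb{E}e^{kX^1_t}$. According to \cite{kmv}, where the parameter $\theta=-ik$ is used, the effective drift and diffusivity are given by
\[
\Lambda(V,k)=V_{\rm eff}\,k+\sigma^2k^2+O(k^3),\qquad k\to0.
\]

The problems (\ref{ev}) with the parameters $k$ and $-V-k$ are adjoint with respect to the pairing $\int_Qe^{Vx_1}uu^*dx$. Therefore $\Lambda(V,k)=\Lambda(V,-V-k)$, and $\Lambda$ is an analytic function of $V$ and
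\[
p=k(k+V)=(k+V/2)^2-V^2/4 .
\]
The letter $p$ keeps this meaning throughout the paper. We can write
\begin{equation}\label{mN}
\Lambda=m(V)p+N(V)p^2+O(p^3),\qquad V_{\rm eff}=Vm,\qquad \sigma^2=m+V^2N .
\end{equation}
The function $m$ is called the \textit{mobility}.

\begin{theorem}\label{t1}
Let $d\geq2$. A function $\Lambda$ on $\mathbb{R}^2$ is a locally uniform limit of principal eigenvalues of tubes in $\mathbb{R}^d$ if and only if $\Lambda(V,0)=0$ for all $V$ and
\begin{equation}\label{conv}
\Lambda(V,k)+\frac{V^2}{4}=\Phi\Big(\big(k+\frac V2\big)^2,V\Big),
\end{equation}
where $\Phi(\beta,V)$ is a continuous convex function on $[0,\infty)\times\mathbb{R}$ that is non-decreasing in $\beta$.
\end{theorem}

The convergence in this theorem does not control second derivatives. The diffusivity therefore needs a separate statement.

\begin{theorem}\label{t2}
Let $d\geq2$. A pair $(m,D)$ of continuous functions on $\mathbb{R}$ is a locally uniform limit of the pairs (mobility, effective diffusivity) of tubes in $\mathbb{R}^d$ if and only if

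1) $0\leq m\leq1$, $~D\geq m$, $~D(0)=m(0)$;

2) $m$ is locally Lipschitz on $\mathbb{R}\setminus\{0\}$, and almost everywhere
\begin{equation}\label{ineq}
\big(Vm'(V)\big)^2\leq\big(1-m(V)\big)\big(D(V)-m(V)\big).
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} 1. In both theorems the approximating tubes can be taken with period 1. The tubes that we construct are not simply connected. The passage to a limit cannot be omitted, since the characteristics of each tube are analytic.

2. A smooth function $m$ with values in $(0,1)$ satisfies the conditions of Theorem \ref{t2} together with $D=m+(Vm')^2/(1-m)$. Hence every continuous function $m:\mathbb{R}\to[0,1]$ is a limit of mobilities. If the field takes the values $V$ and $-V$ in turn, for equal long times, then the particle moves with the velocity $V(m(V)-m(-V))/2$ (see Section 4). On a compact set of amplitudes $V>0$, this velocity can thus follow, with any accuracy, any continuous function whose modulus does not exceed $V/2$.

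3. The proof of necessity remains valid for the operator $L-\nabla U\cdot\nabla$ with a smooth periodic potential $U$: one only replaces $dx$ by $e^{-U}dx$. So every such model, in any dimension, can be imitated in the sense of either theorem by planar tubes without a potential.
\\

The proofs use two lemmas. The first is a form of the variational formula of \cite{hol,nad} that is suited to the Neumann problem.

\begin{lemma}\label{var}
For each tube, (\ref{conv}) holds with
\begin{equation}\label{Phi}
\Phi(\beta,V)=\max_\varphi\Big[\beta\,\mathcal C(\varphi)+V\int_Q\varphi\,\partial_1\varphi\,dx-\int_Q|\nabla\varphi|^2dx\Big],
\end{equation}
where $\mathcal C(\varphi)=\inf_\chi\int_Q\varphi^2|e_1+\nabla\chi|^2dx$. Here $\varphi$ and $\chi$ are periodic and smooth up to the boundary, and $\int_Q\varphi^2dx=1$.
\end{lemma}

\noindent\textbf{Proof.} Let $u,u^*$ be the positive eigenfunctions for $k$ and $-V-k$, and let $\alpha=k+V/2$. Write
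\[
e^{Vx_1/2}u=\psi e^{S},\qquad e^{Vx_1/2}u^*=\psi e^{-S}.
\]
Then $\psi>0$ and $S-\alpha x_1$ are periodic, and we may assume that $\int_Q\psi^2dx=1$. Put $\nabla_V=\nabla-\frac V2e_1$. We multiply the equations for $u$ and $u^*$ by $e^{Vx_1/2}\varphi e^{\mp S}$ and integrate by parts:
\[
\int_Q\big[(\nabla_V\psi\pm\psi\nabla S)\cdot(\nabla_V\varphi\mp\varphi\nabla S)+\Lambda\psi\varphi\big]dx=0 .
\]
The sum and the difference of these two identities give
\[
\int_Q\big[\nabla_V\psi\cdot\nabla_V\varphi+(\Lambda-|\nabla S|^2)\psi\varphi\big]dx=0,\qquad \int_Q\psi^2\nabla S\cdot\nabla(\varphi/\psi)dx=0 .
\]
By the first relation, $\psi$ is a positive eigenfunction of a self-adjoint problem. Hence
\[
\Lambda=\max_\varphi\int_Q\big(|\nabla S|^2\varphi^2-|\nabla_V\varphi|^2\big)dx,
\]
and the maximum is attained at $\psi$. Further, $\int_Q|\nabla S|^2\varphi^2dx\geq\alpha^2\mathcal C(\varphi)$ for every $\varphi$. By the second relation, this is an equality for $\varphi=\psi$. It remains to expand $|\nabla_V\varphi|^2$. \qed
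\\

The second lemma concerns a one-dimensional model. A \textit{profile} is a bounded closed interval $I$ with two piecewise smooth functions $\rho(y),\kappa(y)$ on it, such that $\rho$, $\kappa$ and $1-\kappa$ are bounded below by positive constants. One can think of $y$ as the distance traveled in the direction $x_1$ along the plates, of $\rho$ as the density of the volume, and of $\kappa$ as the fraction of the volume occupied by the lanes. Let $\gamma$ be the probability measure on $I$ proportional to $\rho e^{Vy}dy$. The eigenvalue of the profile is
\begin{equation}\label{prof}
\Lambda(V,k)=\max_{0\neq f\in H^1(I)}\frac{\int\big(p\kappa f^2-(1-\kappa)f'^2\big)d\gamma}{\int f^2d\gamma}.
\end{equation}
We define $m$, $N$ and $\sigma^2$ for a profile by (\ref{mN}). The first and second order perturbation formulas give
\begin{equation}\label{mNprof}
m=\int\kappa\,d\gamma,\qquad N=\|\kappa\|_*^2,
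\end{equation}
where $\|\cdot\|_*$ is the following seminorm, which vanishes on constants:
\[
\|g\|_*=\sup\Big\{\int\Big(g-\int g\,d\gamma\Big)f\,d\gamma:~\int(1-\kappa)f'^2d\gamma\leq1\Big\}.
\]
The term $V^2N$ in $\sigma^2$ is a form of Taylor dispersion \cite{tay}.

\begin{lemma}\label{real}
For each profile and each $d\geq2$ there is a sequence of tubes in $\mathbb{R}^d$ with period 1 whose functions $\Lambda$, $m$, $\sigma^2$ converge locally uniformly to those of the profile.
\end{lemma}

Its proof is postponed until Section 3.
\\

\noindent\textbf{Proof of Theorem \ref{t1}.} The function (\ref{Phi}) is a maximum of affine functions that are non-decreasing in $\beta$. It is continuous since $\Lambda$ is. The conditions of the theorem are preserved under locally uniform limits, so they are necessary.

Now let $\Lambda$ satisfy these conditions. Fix $R,\varepsilon>0$, and let $B$ be the square $|V|,|k|\leq R$. By Lemma \ref{real}, it is enough to find a profile whose eigenvalue differs from $\Lambda$ by at most $4\varepsilon$ on $B$.

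\textit{Step 1. Minorants of $\Lambda$.} Put
\[
P_{c,a,q}(V,k)=cp-\frac{1-c}{4}(V-a)^2-q,\qquad 0\leq c\leq1,\quad a\in\mathbb{R},\quad q\geq0 .
\]
The function $\Phi$ is the supremum of its affine minorants $c\beta+b_1V+b_0$. We need only those with $c\geq0$, since by monotonicity a negative $c$ can be replaced by zero. Each of them gives
\[
\Lambda(V,k)\geq cp-\Big[\frac{1-c}{4}V^2-b_1V-b_0\Big].
\]
Taking $k=0$, we see that the bracket is non-negative for all real $V$. Hence $c\leq1$, and the right-hand side equals some $P_{c,a,q}$. (If $c=1$, then $b_1=0$ and $a$ is arbitrary.) Thus $\Lambda$ is a supremum of functions $P_{c,a,q}$. By compactness, finitely many of them suffice to approximate it on $B$. After a small change of the parameters we get functions $P_j=P_{c_j,a_j,q_j}$, $1\leq j\leq n$, such that
\begin{equation}\label{fin}
0<c_j<1,\qquad q_j>0,\qquad |\max_jP_j-\Lambda|\leq2\varepsilon~\text{ on }B .
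\end{equation}

If $a\neq0$, then $(a^2/4,a)$ is an interior point of the domain of $\Phi$, and $\Phi$ has a supporting affine function there. The corresponding minorant of $\Lambda$ vanishes at $V=a$, $k=0$. It therefore has the form $P_{c(a),a,0}$.

Take a smooth partition of unity $\{\omega_i\}$ on $[-R,R]$, with $\omega_i$ supported in a short interval around a point $a^{(i)}\neq0$. Put $\kappa_0(a)=\sum_i\omega_i(a)c(a^{(i)})$. The function $P_{c,a,0}$ is affine in $c$ and uniformly Lipschitz in $a$ on bounded sets. Hence $P_{\kappa_0(a),a,0}\leq\Lambda+\varepsilon$ on $B$ if the intervals are short enough. We move $\kappa_0$ slightly towards $1/2$ and obtain a smooth function $\kappa_0:[-R,R]\to(0,1)$ with
\begin{equation}\label{sel}
P_{\kappa_0(a),a,0}\leq\Lambda+2\varepsilon~\text{ on }B,\qquad|a|\leq R .
\end{equation}

\textit{Step 2. A profile whose eigenvalue is not too large.} For small $\eta>0$ let
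\begin{equation}\label{base}
|y|\leq R/\eta,\qquad\rho(y)=e^{-\eta y^2/2},\qquad\kappa(y)=\kappa_0(\eta y).
\end{equation}
Put $w=\rho e^{Vy}$ and $\tau=w'/(2w)=(V-\eta y)/2$. Integration by parts gives
\begin{align*}
\int(1-\kappa)f'^2w\,dy={}&\int(1-\kappa)(f'+\tau f)^2w\,dy-(1-\kappa)\tau wf^2\Big|_{-R/\eta}^{R/\eta}\\
&+\int\big[(1-\kappa)\tau^2+((1-\kappa)\tau)'\big]f^2w\,dy .
\end{align*}
For $|V|\leq R$ we have $\tau\geq0$ at the left end and $\tau\leq0$ at the right end. So the first line on the right is non-negative. Also $((1-\kappa)\tau)'=O(\eta)$. Thus the eigenvalue $\Lambda_0$ of the profile (\ref{base}) does not exceed $\max_{|a|\leq R}P_{\kappa_0(a),a,0}+O(\eta)$. By (\ref{sel}), we can fix $\eta$ so that
\begin{equation}\label{L0}
\Lambda_0\leq\Lambda+3\varepsilon~\text{ on }B .
\end{equation}

\textit{Step 3. Adding the functions $P_j$.} Let $I$ consist of adjacent intervals $J_0,I_1,J_1,\dots,I_n,J_n$. Each $J_j$ carries a translated copy of the profile (\ref{base}); a translation does not change the eigenvalue. The interval $I_j$ has length $\pi\sqrt{(1-c_j)/q_j}$, and on it
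\[
\kappa=c_j,\qquad\rho=\delta e^{-a_jy},
\]
where $\delta>0$ is small. Let $\Lambda_\delta$ be the eigenvalue of this profile. The substitution $f=e^{-(V-a_j)y/2}g$ shows that the maximum of the quotient (\ref{prof}) over $f\in H^1_0(I_j)$ is exactly $P_j$. Hence $\Lambda_\delta\geq\max_jP_j$.

For the upper bound, let $f$ be the maximizer with $\int f^2w\,dy=1$, where again $w=\rho e^{Vy}$. All the following bounds are uniform in $\delta$ and in $(V,k)\in B$. Since $\Lambda_\delta\geq P_1$, the integral $\int f'^2w\,dy$ is bounded. So $f$ is bounded in each $H^1(J_j)$, and hence at the end points of the intervals $I_j$. On $I_j$ write $f=f_j+l_j$, where $f_j\in H_0^1(I_j)$ and $l_j$ is affine. The norms of $l_j$ and $l_j'$ in $L_2(I_j,w\,dy)$ are $O(\sqrt\delta)$.

Replacing $f$ by $f_j$ on each $I_j$ therefore changes the numerator and the denominator of the quotient, written with the weight $w$, by $O(\sqrt\delta)$. After this replacement, the quotient on each of the $2n+1$ intervals is at most $\Lambda_0$ or $P_j$. Thus
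\[
\max_jP_j\leq\Lambda_\delta\leq\max(\Lambda_0,P_1,\dots,P_n)+O(\sqrt\delta).
\]
By (\ref{fin}) and (\ref{L0}), $|\Lambda_\delta-\Lambda|\leq4\varepsilon$ on $B$ for small $\delta$. \qed
\\

\noindent\textbf{Proof of Theorem \ref{t2}.} Consider a tube and a number $V\neq0$. At the point $(V^2/4+Vt/2+s,\,V+t)$ of the domain of $\Phi$ we have $p=s-t^2/4$. By (\ref{mN}), the value of $\Phi$ at this point is
\[
\frac{V^2}4+\frac{Vt}2+ms+\Big[Ns^2+m'st+\frac{1-m}4t^2\Big]+O(|s|^3+|t|^3),
\]
where $m,m',N$ are evaluated at $V$. The monotonicity of $\Phi$ gives $m\geq0$. The convexity gives $N\geq0$, $m\leq1$ and $m'^2\leq(1-m)N$. Since $\sigma^2=m+V^2N$, conditions 1) and 2) hold with $D=\sigma^2$. Condition 2) is equivalent to
\[
|m(V_2)-m(V_1)|\leq\int_{V_1}^{V_2}\frac{\sqrt{(1-m)(D-m)}}{|V|}\,dV,\qquad V_1<V_2,\quad 0\notin[V_1,V_2].
\]
In this form it passes to locally uniform limits. The necessity is proved.

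Now let $(m,D)$ satisfy 1) and 2). Put $E=D-m$, and fix $R,\varepsilon>0$.

\textit{Step 1. Smoothing.} We claim that there are smooth functions $\mu:\mathbb{R}\to(0,1)$ and $b:\mathbb{R}\to\mathbb{R}$ such that
\begin{equation}\label{smooth}
|\mu-m|\leq\varepsilon,\qquad\Big|V^2\,\frac{\mu'^2+b^2/2}{1-\mu}-E\Big|\leq2\varepsilon,\qquad|V|\leq R .
\end{equation}
For small $\delta>0$, the function $m_1=\delta+(1-2\delta)m$ takes values in $[\delta,1-\delta]$ and still satisfies $(Vm_1')^2\leq(1-m_1)E$. Define a continuous function $m_2$ by $m_2=m_1(0)$ for $|V|\leq\tau$ and $m_2'=m_1'$ for $|V|>\tau$. Then $m_2\to m_1$ uniformly as $\tau\to0$. Moreover, $m_2$ is locally Lipschitz on $\mathbb{R}$, and $|m_2'|$ has the continuous majorant $\sqrt{(1-m_1)E}/\max(|V|,\tau)$.

Let $\mu$ be a mollification of $m_2$. We choose first $\delta$, then $\tau$, and then the radius of the mollifier small enough. This gives $|\mu-m|\leq\varepsilon$ and $V^2\mu'^2/(1-\mu)\leq E+\varepsilon$ on $[-R,R]$. The positive part of $E-V^2\mu'^2/(1-\mu)$ is continuous and vanishes at $V=0$. So it differs by at most $\varepsilon$ from $V^2b^2/(2(1-\mu))$ for some smooth $b$. This proves (\ref{smooth}).

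\textit{Step 2. The profile.} Let $\eta>0$ be small. We write $a=\eta y$, $\nu=\eta^{1/4}$, and take
\[
|a|\leq R+1,\qquad\rho=e^{-\eta y^2/2},\qquad\kappa=\mu(a)+\nu\,b(a)\cos\nu y .
\]
Denote the coefficients (\ref{mNprof}) of this profile by $m_\eta,N_\eta$. In view of (\ref{smooth}) and Lemma \ref{real}, the theorem will be proved if we show that
\begin{equation}\label{goal}
m_\eta\to\mu,\qquad N_\eta\to\frac{\mu'^2+b^2/2}{1-\mu},\qquad\eta\to0,
\end{equation}
uniformly for $|V|\leq R$. Under the measure $\gamma$, the variable $a$ is Gaussian with mean $V$ and variance $\eta$, conditioned on an event of probability $1-O(e^{-1/(2\eta)})$. The first relation follows at once.

We need two facts about $\|\cdot\|_*$. The first comes from the Poincar\'e inequality ${\rm Var}_\gamma f\leq\eta^{-1}\int f'^2d\gamma$, which is valid for a Gaussian measure of variance $1/\eta$ restricted to any interval \cite{bl}. It implies that
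\begin{equation}\label{poin}
\|g\|_*\leq C\eta^{-1/2}\|g\|_{L_2(\gamma)}.
\end{equation}
For the second, let $G(y)$ be smooth and vanish at the ends of $I$, and let $g=G'+(V-a)G$. Then $\int gf\,d\gamma=-\int Gf'd\gamma$ for all $f$, so
\begin{equation}\label{exact}
\|g\|_*^2=\int\frac{G^2}{1-\kappa}\,d\gamma .
\end{equation}

Let $\zeta(a)$ be a fixed smooth function equal to 1 for $|a|\leq R+1/2$ and to 0 for $|a|=R+1$. We choose
\[
G=\zeta(a)\Big[-\mu'(V)+b(a)\sin\nu y+\nu^{-1}(V-a)b(a)\cos\nu y\Big].
\]
In the expression for $g$ the two terms with $(V-a)b\sin\nu y$ cancel, and
\[
g=\mu'(V)(a-V)+\nu\,b(a)\cos\nu y+O\big(\nu^{-1}(\eta+(a-V)^2)\big).
\]
This is also true where $\zeta\neq1$, since there $|a-V|\geq1/2$ and $g=O(\nu^{-1})$. Hence $\|\kappa-\mu(V)-g\|_{L_2(\gamma)}=O(\eta^{3/4})$, and (\ref{poin}) gives $\|\kappa\|_*=\|g\|_*+O(\eta^{1/4})$.

It remains to evaluate (\ref{exact}). In $L_2(\gamma)$ we have
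\[
G=-\mu'(V)+b(V)\sin\nu y+O(\eta^{1/4}),\qquad \kappa=\mu(V)+O(\eta^{1/4}).
\]
Before the conditioning, $\nu y$ is Gaussian with variance $\eta^{-1/2}\to\infty$. So the averages of $\sin\nu y$ and $\sin^2\nu y$ tend to $0$ and $1/2$, respectively. The second relation in (\ref{goal}) follows. \qed

\section{Periodic tubes with rows of inclined plates.}

In this section we prove Lemma \ref{real}. The argument is related to the homogenization of comb-like boundaries \cite{bc}. The additional point is that the problem (\ref{ev}) becomes almost self-adjoint after a suitable substitution.

A \textit{layered structure} consists of a number $H>0$, a set $K\subset[0,H]$ and a function $Y\in C^\infty[0,H]$. The set $K$ is a finite union of disjoint closed intervals of positive length, and it contains $0$ and $H$. We require that $Y'=0$ in a neighborhood of $K$.

In the strip $x_1\in\mathbb{R}$, $0<z<H$ we use the coordinates $\xi=x_1-Y(z)$ and $z$. The layers $z\in K$ are the lanes. Let $1/h$ be a large integer. For each component $(z_1,z_2)$ of $[0,H]\setminus K$ and each $j\in\mathbb{Z}$, we remove from the strip the plate
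\[
|\xi-(j+1/2)h|\leq h/4,\qquad z_1+h\leq z\leq z_2-h,
\]
together with two caps that make its boundary smooth. The caps are copies of one fixed convex figure, scaled by $h$; they have width $h/2$ and height $h/2$. The remaining domain $\Pi_h$ is connected and $h$-periodic in $x_1$.

For $d=2$ our tube is $\Omega_h=\Pi_h$. For $d\geq3$ it is
\[
\Omega_h=\{x:(x_1,|x'|-1)\in\Pi_h\}.
\]
In the latter case the principal eigenfunction depends only on $x_1$ and $z=|x'|-1$. So in all dimensions we deal with the problem in $\Pi_h$ with the weight $\omega(z)=(1+z)^{d-2}$.

Let $\vartheta=1$ on $K$ and $\vartheta=1/2$ outside $K$. We define the eigenvalue $\Lambda$ of the layered structure as the maximum of the quotient
\begin{equation}\label{lay}
\int_0^H\Big(p1_Kf^2-\frac{f'^2}{1+Y'^2}\Big)\vartheta\omega e^{VY}dz\Big/\int_0^Hf^2\vartheta\omega e^{VY}dz .
\end{equation}
Its functions $m$ and $\sigma^2$ are again defined by (\ref{mN}).

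\begin{lemma}\label{hom}
As $h\to0$, the functions $\Lambda_h,m_h,\sigma_h^2$ of the tube $\Omega_h$ converge locally uniformly to those of the layered structure.
\end{lemma}

We will twice use a standard consequence of the min-max principle. Suppose that a sequence of Rayleigh quotients and a limiting quotient, all with discrete spectra, have the following properties.

(a) Each sequence of functions with bounded norms and bounded Dirichlet integrals has a subsequence converging to a function in the limiting space. Under this convergence the scalar products and the terms containing $p$ converge, and the Dirichlet integral is lower semi-continuous.

(b) Each smooth $f$ is the limit of a sequence that depends linearly on $f$ and along which the Dirichlet integrals converge to that of $f$.

Then the $j$-th largest eigenvalue converges for every $j$. Indeed, (b) gives the lower bound, and (a), applied to the span of the first $j$ eigenfunctions, gives the upper bound. In our applications $V$ and $p$ may run along convergent sequences. Hence the convergence is locally uniform in these parameters.
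\\

\noindent\textbf{Proof of Lemma \ref{hom}.} Below, $V$ is real, $V$ and $k$ range over bounded sets, and the constants do not depend on $h$.

\textit{Step 1. Three estimates.} Let $Q_h=\Pi_h/h\mathbb{Z}$. Integrals over $Q_h$ and the $L_2$ norm $\|\cdot\|$ are taken with respect to the measure $h^{-1}d\xi\,dz$. Put $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$. In the coordinates $(\xi,z)$,
\begin{equation}\label{grad}
|\nabla f|^2=f_\xi^2+(f_z-Y'f_\xi)^2\geq\frac{f_z^2}{1+Y'^2}.
\end{equation}
The rectangle $|\xi|<h/4$, $0<z<H$ lies in $Q_h$. Let $f^0(z)$ be the mean of $f$ over $|\xi|<h/4$. Let $T_h$ be the part of $Q_h$ where $0<{\rm dist}(z,K)<2h$. Then
\begin{equation}\label{three}
\|f^0\|_{H^1(0,H)}\leq C\|f\|_1,\quad\|f-f^0\|\leq Ch\|\nabla f\|,\quad\|f\|_{L_2(T_h)}\leq C\sqrt h\,\|f\|_1 .
\end{equation}
The first estimate follows from Jensen's inequality. Outside $T_h$, the second is the Poincar\'e inequality on the sections $z={\rm const}$, which are circles or intervals of length at most $h$. In $T_h$ it is the Poincar\'e inequality on each component, which is a fixed connected Lipschitz domain scaled by $h$. The third estimate follows from the first two, since $\sup|f^0|\leq C\|f\|_1$ and the measure of $T_h$ is $O(h)$.

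\textit{Step 2. The substitution.} Let $\chi_h(z)$ be a smooth function with values in $[0,1]$ such that $\chi_h=0$ for ${\rm dist}(z,K)\leq h$, $\chi_h=1$ for ${\rm dist}(z,K)\geq2h$, and $|\chi_h'|\leq C/h$. Put
\[
\xi_h=\xi-\chi_h(z)(\xi-jh)
\]
in the slits $|\xi-jh|<h/4$ between the plates, and $\xi_h=\xi$ elsewhere. The vector field $b=\nabla\xi_h$ equals $e_1$ in the lanes, is bounded in $T_h$, and vanishes in the rest of $Q_h$. The function $x_1-\xi_h=Y+O(h)$ is periodic. Let $w=\omega e^{V(x_1-\xi_h)}$.

We look for the solution of (\ref{ev}) in the form $u=e^{k\xi_h}f$ with a periodic $f$. We multiply the equation by $e^{Vx_1-(k+V)\xi_h}g$ with a periodic $g$ and integrate by parts. The result is $\mathcal B_k(f,g)=\lambda\int wfg$, where
\[
\mathcal B_k(f,g)=-\int w\,(\nabla f+kfb)\cdot(\nabla g-(k+V)gb).
\]
We split this form as $\mathcal B_k=\mathcal A_p+\mathcal R$:
\begin{align*}
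\mathcal A_p(f,g)&=\int w\,(p1_Kfg-\nabla f\cdot\nabla g),\\
\mathcal R(f,g)&=\int w\,\big[(k+V)g\,b\cdot\nabla f-kf\,b\cdot\nabla g+p(|b|^2-1_K)fg\big].
\end{align*}
For bounded complex $k$ we have
\begin{equation}\label{rem}
|\mathcal R(f,g)|\leq C\sqrt h\,\|f\|_1\|g\|_1 .
\end{equation}
For the integral over $T_h$ this follows from the third estimate (\ref{three}). In the lanes, $w$ depends only on $z$ and the sections are circles. Therefore $\int wf\partial_1g=\int w(f-f^0)\partial_1g$ over the lanes, and the same is true with $f$ and $g$ interchanged. The second estimate (\ref{three}) completes the proof of (\ref{rem}).

\textit{Step 3. The symmetric part.} Let $p$ be real. We check (a) and (b) for the quotients $\mathcal A_p(f,f)/\int wf^2$ and the limiting quotient (\ref{lay}).

If $\|f_h\|_1\leq C$, then along a subsequence $f_h^0$ converges uniformly to some $f\in H^1(0,H)$, and $\|f_h-f\|\to0$. Outside $T_h$ the section of $Q_h$ at the level $z$ has length $h\vartheta(z)$. So the scalar products and the terms containing $p$ converge.

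Consider a closed interval of values of $z$ that contains no end points of the components of $K$. For small $h$ the section does not depend on $z$ in this interval. The mean of $f_h$ over the whole section converges to $f$ weakly in $H^1$ there. We apply (\ref{grad}) and Jensen's inequality, and then exhaust almost all of $[0,H]$ by finite unions of such intervals. This gives
\[
\liminf_{h\to0}\int w|\nabla f_h|^2\geq\int_0^H\frac{f'^2}{1+Y'^2}\,\vartheta\omega e^{VY}dz,
\]
and (a) is proved. To prove (b), take
\[
f_h=f(z)+\xi\,\frac{Y'f'}{1+Y'^2}.
\]
Here the second term is defined in the slits $|\xi|<h/4$. It vanishes near the lanes, because $Y'$ does. Then $|\nabla f_h|^2=f'^2/(1+Y'^2)+O(h)$, as required.

Thus the eigenvalues of $\mathcal A_p$ converge to those of (\ref{lay}). The largest eigenvalue of the Sturm--Liouville problem (\ref{lay}) is simple. Hence, for small $h$, the largest eigenvalue $\mu_h$ of $\mathcal A_p$ is separated from the others by a gap that is bounded below.

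\textit{Step 4. The perturbation.} We use the stability of the spectrum under small perturbations of a form \cite[Ch.~VI, \S3]{kato}. Suppose that a circle in a fixed bounded region stays at a fixed distance from the spectrum of $\mathcal A_p$. If a form bounded by $\delta\|f\|_1\|g\|_1$ with a small $\delta$ is added to $\mathcal A_p$, then the circle remains free of the spectrum, and the total multiplicity of the eigenvalues inside it is unchanged. The admissible $\delta$ does not depend on $h$, since $\|f\|_1^2$ is uniformly equivalent to $C\int wf^2-\mathcal A_p(f,f)$ for a large $C$.

Let $k$ be real. By (\ref{rem}), $\mathcal B_k$ has an eigenvalue $\mu_h+o(1)$. Also, if $\int w|f|^2=1$, then
\[
{\rm Re}\,\mathcal B_k(f,\overline f)\leq(1-C\sqrt h)\mathcal A_p(f,\overline f)+O(\sqrt h)\leq\mu_h+O(\sqrt h).
\]
Since $\Lambda_h$ is the eigenvalue with the largest real part, $\Lambda_h=\mu_h+o(1)$. So $\Lambda_h\to\Lambda$ locally uniformly.

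For small complex $k$, we regard $\mathcal B_k$ as a perturbation of $\mathcal A_0$ of size $O(|k|+\sqrt h)$. There are $k_0,c>0$, independent of $V$ and of small $h$, such that for $|k|\leq2k_0$ the disk $|\lambda|<c$ contains exactly one eigenvalue of $\mathcal B_k$, and it is simple. This eigenvalue is holomorphic in $k$ \cite[Ch.~VII, \S4]{kato} and vanishes at $k=0$. Hence it is the analytic continuation of $\Lambda_h(V,\cdot)$.

By Vitali's theorem, applied along convergent sequences of values of $V$, the functions $\Lambda_h$ converge uniformly in $V$ and in $|k|\leq k_0$. So their Taylor coefficients $Vm_h$ and $\sigma_h^2$ converge uniformly. Finally, $\Lambda_h/p$ is holomorphic in $k$, and for $|V|\leq k_0/2$
\[
m_h(V)=\frac1{2\pi i}\oint_{|k|=k_0}\frac{\Lambda_h(V,k)}{k^2(k+V)}\,dk .
\]
Thus $m_h$ converges uniformly near $V=0$ as well. \qed
\\

\noindent\textbf{Proof of Lemma \ref{real}.} By Lemma \ref{hom}, it is enough to approximate a given profile by layered structures. Introduce the variable $t\in[0,M]$ by $dt=\rho\,dy$. In this proof primes denote derivatives in $t$. The quotient (\ref{prof}) takes the form
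\begin{equation}\label{mass}
\int_0^M\Big(p\kappa f^2-\frac{f'^2}{r}\Big)e^{Vy}dt\Big/\int_0^Mf^2e^{Vy}dt,\qquad r=\frac{y'^2}{1-\kappa}.
\end{equation}

Choose sets $K_n\subset[0,M]$, each a finite union of disjoint closed intervals of positive length that contains $0$ and $M$, so that $\kappa_n=1_{K_n}\rightharpoonup\kappa$. The arrow denotes weak-$*$ convergence in $L_\infty$. The functions $g_n=(1-\kappa_n)y'/(1-\kappa)$ satisfy
\[
g_n\rightharpoonup y',\qquad g_n^2=\frac{(1-\kappa_n)y'^2}{(1-\kappa)^2}\rightharpoonup r .
\]
Take smooth functions $y_n$ with $y_n(0)=y(0)$ such that $y_n'$ are uniformly bounded, $y_n'=0$ near $K_n$, and $\|y_n'-g_n\|_{L_1}\to0$. Then $y_n\to y$ uniformly and $y_n'^2\rightharpoonup r$.

Let $\vartheta=1$ on $K_n$ and $\vartheta=1/2$ elsewhere. Define $z(t)$ by $z(0)=0$, $\vartheta\,dz=dt/n$. We obtain a layered structure with $H=z(M)$, $K=z(K_n)$ and $Y(z(t))=y_n(t)$. Since $H\leq2M/n$, the weight $\omega$ tends to 1 uniformly. In the variable $t$, the quotient (\ref{lay}) has the form (\ref{mass}), with $\kappa$, $e^{Vy}$, $r$ replaced by
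\[
\kappa_n,\qquad\omega e^{Vy_n},\qquad r_n=y_n'^2+(n\vartheta)^{-2}.
\]

The functions $r_n$ are positive and uniformly bounded, and $r_n\rightharpoonup r$. Hence a sequence $f_n$ with bounded norms and Dirichlet integrals is bounded in $H^1(0,M)$. A subsequence converges to some $f$, uniformly and weakly in $H^1$. The inequality $f_n'^2/r_n\geq2f_n'g-r_ng^2$ with $g=f'/r$ gives the lower semi-continuity in (a). Property (b) holds with $f_n(0)=f(0)$, $f_n'=r_nf'/r$.

So all the eigenvalues converge, locally uniformly in $(V,p)$. In particular, the spectral gap at $p=0$ is bounded below when $V$ is bounded. The perturbation $p\kappa_n$ has norm at most $|p|$. Therefore the largest eigenvalue extends to a uniformly bounded holomorphic function of $p$ in a fixed disk. By Vitali's theorem $m$ and $N$ converge, and so does $\sigma^2$. \qed

\section{Periodic tubes in an alternating field.}

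Now let $V=V(t)$ be piecewise smooth and periodic in time. Angle brackets denote the average over the time period. The projection of the process to $Q$ has a unique time-periodic probability density $\pi(t,x)$. It is bounded above and below by positive constants, and it attracts all initial distributions exponentially fast by Doeblin's theorem. It solves the problem
\[
\partial_t\pi+{\rm div}J=0,\qquad J=V\pi e_1-\nabla\pi,\qquad J\cdot n|_{\partial\Omega}=0 .
\]
The velocity of the motor is
\[
v=\lim_{t\to\infty}\frac{\mathbb{E}X^1_t}{t}=\Big\langle\int_QJ\cdot e_1\,dx\Big\rangle .
\]

Suppose first that the tube is fixed and the field is $V(t/T)$. The harmonic coordinate of \cite{kmv} differs from $x_1$ by a periodic function, satisfies the Neumann condition, is mapped by $L$ to the constant $V_{\rm eff}$, and depends smoothly on $V$. It\^o's formula for this function shows that $v\to\langle V_{\rm eff}(V(t))\rangle$ as $T\to\infty$. The limit is at most $\langle\max(V,0)\rangle$, the velocity of a perfect diode. One can do better with a tube that is adapted to the period of the field. Put
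\[
v_\pm=\frac{\langle V\rangle\pm\langle V^2\rangle^{1/2}}2 .
\]

\begin{theorem}\label{t3}
1) For each tube and each periodic field, $v_-\leq v\leq v_+$.

2) Let $d\geq3$, and let $V$ be piecewise smooth, 1-periodic and not almost everywhere constant. Consider the velocities produced by the field $V(t/T)$ in all tubes in $\mathbb{R}^d$, with arbitrary spatial periods. As $T\to\infty$, their supremum tends to $v_+$ and their infimum tends to $v_-$.
\end{theorem}

\noindent\textbf{Remarks.} 1. For a sine wave of amplitude $A$, the best velocity is $A/(2\sqrt2)$, while the perfect diode gives $A/\pi$. Suppose that $V=W(t)-F$, where $\langle W\rangle=0$ and $F>0$ is a load. Then the theorem gives the sharp relation $v(v+F)\leq\langle W^2\rangle/4$. So for $d\geq3$ the supremum of the useful power $Fv$ over all tubes, loads and time periods is $\langle W^2\rangle/4$.

2. Statement 1) is a short consequence of the known bound of a current by the entropy production (see \cite{ds1}). The new part is statement 2). Synchronized motion in deterministic ratchets was studied in \cite{sok}, and the relation between transport at small noise and the rotation number in \cite{kuv}. The use of a corrected test function in a narrow tube follows \cite{fw}.
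\\

\noindent\textbf{Proof.} 1) Let $j(t)=\int_QJ\cdot e_1\,dx$. Since $\nabla\pi/\pi=Ve_1-J/\pi$ and $\int_Q\pi\,dx=1$,
\[
\frac d{dt}\int_Q\pi\ln\pi\,dx=\int_QJ\cdot\frac{\nabla\pi}\pi\,dx=Vj-\int_Q\frac{|J|^2}\pi\,dx\leq Vj-j^2 .
\]
The average of the left-hand side is zero. Hence $\langle(2j-V)^2\rangle\leq\langle V^2\rangle$, and so $|2v-\langle V\rangle|\leq\langle V^2\rangle^{1/2}$.

2) By the reflection $x_1\to-x_1$, it is enough to treat the supremum. We will use a narrow helical tube of a variable radius.

The function $u_*=(V+\langle V^2\rangle^{1/2})/2$ satisfies $\langle u_*\rangle=v_+>0$ and $\langle u_*V\rangle=\langle u_*^2\rangle$. We approximate $(1-\delta)u_*$ in $L_2$, where $\delta>0$ is small. This gives a smooth 1-periodic function $u$ and a number $c>0$ such that
\[
\langle uV-u^2\rangle>c^2,
\]
while $\ell=\langle u\rangle>0$ is as close to $v_+$ as we wish. Consider the curve
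\[
t\mapsto\Big(\int_0^tu(t')dt',~\frac c{2\pi}\cos2\pi t,~\frac c{2\pi}\sin2\pi t,~0,\dots,0\Big).
\]
It is regular and $\ell$-periodic in $x_1$. It has no self-intersections, since $\ell\neq0$. Let $s_0(t)$ be its arc length, so that $s_0(0)=0$ and $\dot s_0^2=u^2+c^2$. Let $\Gamma(s)$ be the same curve parametrized by the arc length, and put $S=s_0(1)$.

Define an $S$-periodic piecewise smooth function $g$ by
\[
g(s_0(t))=V(t)\Gamma_1'(s_0(t))-\dot s_0(t).
\]
Then $\int_0^Sg\,ds=\langle uV-u^2\rangle-c^2>0$. So there is a smooth $S$-periodic function $U$ with $U'\leq g$. The functions $s_0(t)+iS$, $i\in\mathbb{Z}$, are subsolutions of the equation
\begin{equation}\label{ode}
\dot s=V(t)\Gamma_1'(s)-U'(s).
\end{equation}
By comparison, every solution of (\ref{ode}) satisfies
\begin{equation}\label{gain}
s(n)-s(0)\geq(n-1)S,\qquad n=1,2,\dots
\end{equation}

Put $r(s)=\exp(-TU(s)/(d-1))$. For fixed $T$ and small $\varepsilon$, the set
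\[
G_\varepsilon=\{\Gamma(s)+w:~w\perp\Gamma'(s),~|w|<\varepsilon r(s)\}
\]
is a tube. We take $\Omega=TG_\varepsilon$. The process $Z_t=X_{Tt}/T$ has the same velocity as $X$. It is the reflected diffusion in $G_\varepsilon$ with the generator $T^{-1}\Delta+V(t)\partial_1$.

We use a parallel frame in the normal bundle of $\Gamma$. In the coordinates $(s,w)$ the Euclidean metric is $(1-\Gamma''(s)\cdot w)^2ds^2+|dw|^2$. The exterior normal to $\partial G_\varepsilon$ is parallel to $\nabla(|w|-\varepsilon r(s))$. Consider the function
\[
\Sigma=s+\frac{r'(s)}{2r(s)}|w|^2 .
\]
As $\varepsilon\to0$ with $T$ fixed, we have in $G_\varepsilon$
\[
\Sigma=s+O(\varepsilon^2),\qquad\nabla\Sigma=\Gamma'(s)+O(\varepsilon),\qquad\Delta\Sigma=(d-1)\frac{r'}r+O(\varepsilon)=-TU'(s)+O(\varepsilon).
\]
On the boundary,
\[
\nabla\Sigma\cdot\nabla(|w|-\varepsilon r)=\varepsilon r'(1-|\nabla s|^2)+O(\varepsilon^3)=O(\varepsilon^2).
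\]
So the normal derivative of $\Sigma$ is $O(\varepsilon^2)$.

The function $|w|^2$ has bounded first and second derivatives, and its normal derivative is at least a constant times $\varepsilon$. It\^o's formula for $|w|^2$ shows that the expected boundary local time of $Z$ on $[0,n]$ is $O(1/\varepsilon)$. Consequently, It\^o's formula for $\Sigma_t=\Sigma(Z_t)$ gives
\[
\Sigma_t=\Sigma_0+\int_0^t\big[V(t')\Gamma_1'(\Sigma_{t'})-U'(\Sigma_{t'})\big]dt'+M_t+R_t .
\]
Here $M$ is a martingale whose quadratic variation is at most $4t/T$, and $\mathbb{E}\sup_{t\leq n}|R_t|=O(\varepsilon)$, uniformly in the starting point.

The Lipschitz constant of the right-hand side of (\ref{ode}) does not depend on $T$ or $\varepsilon$. By Gronwall's lemma and (\ref{gain}),
\[
\mathbb{E}(\Sigma_n-\Sigma_0)\geq(n-1)S-C_nT^{-1/2}-O(\varepsilon)\geq(n-2)S
\]
for every starting point, provided that $T\geq T_0(n)$ and $\varepsilon\leq\varepsilon_0(n,T)$. We apply the Markov property at the times $n,2n,\dots$. Since $x_1-\ell\Sigma/S$ is bounded in $G_\varepsilon$, we obtain $v\geq\ell(n-2)/n$. Here $n$ is arbitrarily large and $\ell$ is arbitrarily close to $v_+$. Together with statement 1), this proves the theorem. \qed

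\end{document}
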